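\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\usepackage[margin=1.4in]{geometry}

\DeclareMathOperator{\Stab}{Stab}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}
{\endinnercustomthm}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Stallings cores beyond convexity in CAT(0) cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stallings represented each finitely generated subgroup of a free group by a finite graph. Ben-Zvi, Kropholler and Lyman extended his algorithm to compact non-positively curved cube complexes, where it terminates for convex cocompact subgroups. We replace convex cocompactness by a finite generation hypothesis. A subgroup has a compact aspherical core, whose universal cover embeds isometrically in the combinatorial metric, if and only if its stabilizers of intersections of hyperplanes are finitely generated. We give an algorithm that finds such a core whenever one exists. The results apply to all median-cocompact and all CAT(0)-quasiconvex subgroups, extend to groups with torsion, and answer a question of Beeker and Lazarovich.
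\end{abstract}

\section{Introduction}

Stallings's folding algorithm \cite{Stallings} turns a finite subset of a free group into a finite graph, from which one reads the membership problem, the rank and the index of the subgroup it generates. Dani--Levcovitz \cite{DL} carried the method to right-angled Coxeter groups, and Ben-Zvi, Kropholler and Lyman \cite{BKL} carried it to the fundamental group $G$ of any compact non-positively curved cube complex $(Y,q)$. From generators of $H\le G$, the algorithm of \cite{BKL} builds a \emph{completion}, a local isometry $X_H\to Y$ representing $H$. It terminates exactly when $H$ is \emph{convex cocompact}, that is, when $H$ acts cocompactly on a convex subcomplex of the universal cover $\tilde Y$. This already excludes the diagonal subgroup of $\Z^2$.

Two lines of work reach beyond convex cocompactness. The algorithm of Kharlampovich, Miasnikov and Weil \cite{KMW}, recently extended to submonoids in \cite{ABDFR}, terminates for subgroups that are quasiconvex with respect to a given automatic structure. Genevois, Guerch and Tessera \cite{GGT}, following Beeker and Lazarovich \cite{BL}, fold towards the median hull in place of the convex hull. This leads to the \emph{median-cocompact} subgroups, which act cocompactly on a connected median-closed subgraph. However, the subgroup $\{x+y+z=0\}$ of $\Z^3$ is not median-cocompact, and it is not quasiconvex for the Niblo--Reeves automatic structure \cite{NR}.

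In this paper we ask only that the complex representing $H$ be compact and have the right homotopy type and the right distances. A \emph{core} for $H$ is a compact, connected, aspherical cube complex $(K_H,p)$ with a cubical map to $(Y,q)$ such that
\begin{itemize}
\item the induced map on fundamental groups is an isomorphism onto $H$, and
\item the lift $\tilde K_H\to\tilde Y$ is an embedding, isometric on $1$-skeleta.
\end{itemize}
A compact completion is a core, but a core need not be non-positively curved. Call $H$ \emph{weakly quasiconvex} if there are a vertex $x$ and a constant $r$ such that any two vertices of $Hx$ are joined by \emph{some} combinatorial geodesic in the $r$-neighborhood of $Hx$.

\begin{thm}\label{mainthm}
Let $(Y,q)$ be a compact, connected, non-positively curved cube complex and let $G=\pi_1(Y,q)$. Let $H\le G$ be given by a cubical map $\iota\colon(\Gamma,p)\to(Y,q)$ of a finite connected graph. The following are equivalent.
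\begin{enumerate}
\item For all pairwise crossing hyperplanes $W_1,\dots,W_k$ of $\tilde Y$, the group $\bigcap_i\Stab_H(W_i)$ is finitely generated.
\item $H\cap L$ is finitely generated for every convex cocompact subgroup $L\le G$.
\item $H$ is weakly quasiconvex.
\item $H$ has a core.
\end{enumerate}
There is an algorithm with input $Y$ and $\iota$ which terminates if and only if these conditions hold. Its output is a core for $H$ through which $\iota$ factors.
\end{thm}

The theorem covers convex cocompact and median-cocompact subgroups, subgroups that are quasiconvex for the Niblo--Reeves structure, and subgroups that are quasiconvex in the CAT(0) metric (Corollary~\ref{examples}). By (4), no larger class has cores. By (2), no larger class of finitely generated subgroups is closed under intersection with convex cocompact subgroups. The four applications in \cite{BKL} extend to the whole class.

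\begin{customthm}{\ref{finalthm}}
Fix $G=\pi_1(Y,q)$ as above. There is an algorithm which, given generators of a weakly quasiconvex subgroup $H$, computes a finite presentation of $H$ and decides:
\begin{enumerate}
\item whether a given $g\in G$ belongs to $H$;
\item whether some positive power of a given $g\in G$ belongs to $H$;
\item whether $H$ is normal;
\item whether $[G:H]$ is finite, and its value if so.
\end{enumerate}
\end{customthm}

The existence of cores comes from the next theorem. It needs no ambient group and allows torsion. The algorithm also allows torsion (Theorem~\ref{algorithm}).

\begin{thm}\label{geometric}
Let a finitely generated group $H$ act properly on a locally finite, finite-dimensional CAT(0) cube complex $X$. The following are equivalent.
\begin{enumerate}
\item[(a)] For all pairwise crossing hyperplanes $W_1,\dots,W_k$, the group $\bigcap_i\Stab_H(W_i)$ is finitely generated.
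\item[(b)] $H$ is weakly quasiconvex.
\item[(c)] $H$ acts cocompactly on a contractible subcomplex whose $1$-skeleton is isometrically embedded in $X^{(1)}$.
\end{enumerate}
In particular, (a) implies that $H$ is of type $F_\infty$ and that its orbit maps are quasi-isometric embeddings.
\end{thm}

The implication (b)$\Rightarrow$(c) is a counterpart of Haglund's theorem \cite[Theorem~H]{Haglund}, in which \emph{every} geodesic is assumed to stay near the orbit. The closest earlier results on (a) assume that $H$ is finitely presented. Beeker and Lazarovich \cite{BL} prove that a finitely presented subgroup of a cocompactly cubulated \emph{hyperbolic} group is quasiconvex if and only if the stabilizers in (a) are finitely \emph{presented}. They leave open whether finite generation suffices. Theorem~\ref{geometric} shows that it does, and gives undistortion without hyperbolicity. When $X$ is two-dimensional, or $H$ is a locally quasiconvex hyperbolic group, \cite{GGT} deduces median-cocompactness from finite generation of hyperplane stabilizers; see also \cite{BL}.

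The proof has three steps.
\begin{enumerate}
\item \emph{Straightening} turns a path near the orbit into a geodesic in a bounded number of rounds (Section~\ref{s:straight}).
\item \emph{Trimming} deletes from $X$ certain intersections of half-spaces far from the orbit, and leaves an isometrically embedded subcomplex (Section~\ref{s:cores}).
\item \emph{Recognition} certifies the isometric embedding with finitely many checks along hyperplanes (Section~\ref{s:algorithm}).
\end{enumerate}

\section{Straightening Paths}\label{s:straight}

Throughout, $X$ is a locally finite CAT(0) cube complex of dimension at most $n$, and $H$ acts on $X$ by automorphisms. Unless we say otherwise, subsets of $X$ are sets of vertices, paths are edge paths, and geodesics are combinatorial. We recall some standard facts \cite{Sageev,Chepoi,Haglund,HW}.

A hyperplane $W$ divides the vertices into two \emph{half-spaces} $\hh$ and $\hh^*$. A path is a geodesic if and only if it crosses no hyperplane twice. Two hyperplanes cross if and only if all four intersections of their half-spaces are nonempty. At most $n$ hyperplanes cross pairwise, and edges at a vertex span a cube if and only if their hyperplanes cross pairwise.

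The \emph{interval} $[x,y]$ is the union of the geodesics from $x$ to $y$. The \emph{median} $m(x,y,z)$ is the unique vertex in all three intervals between $x,y,z$. It lies in a half-space exactly when at least two of $x,y,z$ do. Conversely, every connected graph with unique medians is the $1$-skeleton of a CAT(0) cube complex.

A set $C$ is \emph{convex} if it contains the interval between any two of its vertices. A nonempty convex set is the intersection of the half-spaces containing it, and each vertex $x$ has a \emph{gate} in $C$, a vertex of $C$ lying in $[x,c]$ for all $c\in C$. Half-spaces are convex. So is the \emph{carrier} $N(W)$, the set of endpoints of edges dual to $W$. The carrier spans a copy of $W\times[-1,1]$. Here $W$ is a CAT(0) cube complex of dimension at most $n-1$, whose hyperplanes correspond to the hyperplanes of $X$ crossing $W$.

We measure neighborhoods in the graph metric $\rho$ for which two vertices are adjacent when they lie in a common cube. It is bi-Lipschitz to the combinatorial metric. Write $B_r(C)=\{x:\rho(x,C)\le r\}$. If $C$ is convex, then so is $B_r(C)$.

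\begin{defn}
A \emph{frame} is a tuple $\varphi=(W_1,\dots,W_k)$ of pairwise crossing hyperplanes, with $k\ge0$. Its stabilizer is $H_\varphi=\bigcap_i\Stab_H(W_i)$, which is $H$ when $k=0$. A set is \emph{cofinite} if it is a finite union of $H$-orbits. It is \emph{isometric} if any two of its vertices are joined by a geodesic of $X$ contained in it.
\end{defn}

\begin{prop}\label{straighten}
Suppose that all frame stabilizers are finitely generated. For every cofinite set $A$ there is a cofinite set $A'\supset A$ such that any two vertices of $A$ are joined by a geodesic in $A'$.
\end{prop}

\begin{proof}
We induct on $n$, the case $n=0$ being trivial. Since $H$ is finitely generated, we may enlarge $A$ so that it is nonempty and connected.

\paragraph{Reduction}
We first arrange the following.
\begin{equation}\label{quadrants}
\text{If two hyperplanes cross, all four intersections of their half-spaces meet $A$.}
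\end{equation}
Let $M_0$ be the set of vertices $x$ such that $\hh\cap\kk$ meets $A$ for all half-spaces $\hh,\kk$ containing $x$. If $m(x,y,z)\in\hh\cap\kk$, then one of $x,y,z$ lies in $\hh\cap\kk$. So $M_0$ is closed under medians. Let $M$ be the component of $M_0$ containing $A$; it is $H$-invariant.

For $x,y\in M$, the map $z\mapsto m(x,y,z)$ fixes $x$ and $y$ and sends edges to edges or vertices. Hence it sends $M$ into $M\cap[x,y]$, and $M$ is closed under medians. Applying the map to a path in $M$ from $x$ to $y\neq x$, we find a neighbor of $x$ in $M\cap[x,y]$. So $M$ is isometric.

Thus $M$ is the vertex set of a CAT(0) cube complex. Its hyperplanes correspond bijectively to the hyperplanes of $X$ dual to its edges, and hyperplanes that cross in $M$ cross in $X$. The hypotheses therefore pass to $M$. Replacing $X$ by $M$ gives \eqref{quadrants}.

\paragraph{Geodesics in Carriers}
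Let $Z$ be cofinite. By local finiteness, there are finitely many $H$-orbits of pairs $(z,W)$ with $z\in Z\cap N(W)$. So only finitely many orbits of carriers meet $Z$, and each $Z\cap N(W)$ is cofinite for $\Stab_H(W)$. The frame stabilizers for the action of $\Stab_H(W)$ on $W$ are frame stabilizers for $H$. For one $W$ in each of these orbits, apply the induction hypothesis to the projection of $Z\cap N(W)$ to $W$, take the preimage in $N(W)$, and translate by $H$. This gives a cofinite set $Z^+\supset Z$ such that two vertices of $Z$ in a common carrier are joined by a geodesic in $Z^+$. Put $A_0=A$ and $A_{i+1}=A_i^+$.

\begin{claim}\label{round}
Let $\gamma$ be a path in $A_i$ and let $\mathcal W$ be a family of hyperplanes, no two of which cross. There is a path in $A_{i+1}$ with the same endpoints which crosses each member of $\mathcal W$ at most once, and crosses no hyperplane more often than $\gamma$ does.
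\end{claim}

Follow $\gamma$ to the first edge dual to some $W\in\mathcal W$ that $\gamma$ crosses again later. Let $u$ be the initial vertex of this edge. Let $v$ be the endpoint, on the same side of $W$ as $u$, of the last edge of $\gamma$ dual to $W$. Replace the part of $\gamma$ from $u$ to $v$ by a geodesic in $A_{i+1}$. This geodesic lies in $N(W)$ and does not cross $W$, so it crosses no member of $\mathcal W$. Now continue in the same way from $v$ along the original path. Any surviving edge dual to a member of $\mathcal W$ is the last edge of $\gamma$ dual to it. Replacing a subpath by a geodesic increases no crossing number, so the claim follows.

\begin{claim}\label{contact}
If $V$ and $W$ cross, then $N(V)\cap N(W)$ meets $A_2$.
\end{claim}

Let $\kk$ be a half-space of $V$. By \eqref{quadrants}, $A\cap\kk$ has vertices on both sides of $W$. Join two such vertices in $A$ and apply Claim~\ref{round} to $\{V\}$. The new path stays in $A_1\cap\kk$ and crosses $W$. Thus $A_1\cap N(W)$ meets $\kk$, and likewise it meets $\kk^*$. A geodesic in $A_2$ between two such vertices lies in $N(W)$ and crosses $V$. This proves the claim.

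\paragraph{A Bounded Number of Rounds}
Let $a,b\in A$ be distinct. Choose a shortest sequence of hyperplanes $W_1,\dots,W_l$ such that $a\in N(W_1)$, $b\in N(W_l)$, and each $N(W_i)\cap N(W_{i+1})$ contains a vertex $x_i\in A_2$. Such sequences exist because $A$ is connected. (They are paths in a version of Hagen's contact graph \cite{Hagen}.) Put $x_0=a$ and $x_l=b$. Join $x_{i-1}$ to $x_i$ by a geodesic $\gamma_i$ in $A_3$. It lies in $N(W_i)$, so every hyperplane it crosses equals or crosses $W_i$.

Suppose $\gamma_i$ crosses $V$ and $\gamma_j$ crosses $V'$, where $j\ge i+4$. Then $V$ and $V'$ do not cross. Otherwise, by Claim~\ref{contact}, the sequence $W_1,\dots,W_i,V,V',W_j,\dots,W_l$ would be a shorter choice.

The hyperplanes crossed by $\gamma_i$ are partially ordered by inclusion of their half-spaces containing $x_i$, and two of them are incomparable exactly when they cross. By Dilworth's theorem they split into $n$ families without crossings, as in \cite{BCGNW}. Group these families according to $i$ modulo $4$. Then the hyperplanes crossed by $\gamma_1\cdots\gamma_l$ are covered by $4n$ families without crossings. Apply Claim~\ref{round} once for each family. The result is a path from $a$ to $b$ in $A_{4n+3}$ crossing no hyperplane twice. So we may take $A'=A_{4n+3}$.
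\end{proof}

\section{Constructing Cores in the Universal Cover}\label{s:cores}

Iterating $A\mapsto A'$ gives an isometric set in the limit, but there is no reason for the limit to be cofinite. We work from the outside instead, and delete intersections of half-spaces that lie far from $A$. The model is Guirardel's core in a product of two trees, obtained by deleting light quadrants \cite{Guirardel}. Here the distance required for deletion will grow with the number of half-spaces.

\begin{defn}
A set $K$ is \emph{starlike} if every cube $Q$ meeting $K$ has a vertex $c$ such that $[c,y]\subset K$ for all $y\in K\cap Q$.
\end{defn}

\begin{prop}\label{core}
Suppose that all frame stabilizers are finitely generated. Every nonempty cofinite set $A$ lies in a cofinite, isometric, starlike set $K$.
\end{prop}

We fix $A$ and prove two lemmas first. We may assume $n\ge1$, and we put $\nu=n^2$. Using Proposition~\ref{straighten}, define $A^{(0)}=A$ and $A^{(i+1)}=(A^{(i)})'$. Choose an integer $R\ge1$ with $A^{(n(n+1))}\subset B_R(A)$.

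\begin{lem}\label{helly}
Let $C$ be nonempty and convex. Suppose that every intersection of at most $\nu$ half-spaces containing $C$ meets $A$. Then $C$ meets $B_R(A)$.
\end{lem}

\begin{proof}
Call a half-space \emph{bounding} if it is minimal among those containing $C$. A vertex outside $C$ is separated from $C$ by a finite, nonzero number of hyperplanes, so some bounding half-space misses it. Two distinct bounding half-spaces intersect and are not nested. Hence either their hyperplanes cross or their union is $X$. In particular, each vertex is missed by at most $n$ bounding half-spaces.

By hypothesis we can choose $a_0,\dots,a_n\in A$ in turn, so that $a_i$ lies in every bounding half-space that misses an earlier $a_j$. Then each bounding half-space misses at most one $a_i$. Let $\mathcal S$ be the set of bounding half-spaces that miss some $a_i$, so $|\mathcal S|\le n(n+1)$. Let $Z$ be the convex hull of $a_0,\dots,a_n$.

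We show by induction on $|\tau|$ that $Z\cap\bigcap\tau$ meets $A^{(|\tau|)}$ for every $\tau\subset\mathcal S$. If $|\tau|\le n$, then one of the $a_i$ lies in $\bigcap\tau$. Otherwise $\tau$ contains distinct $\hh,\kk$ whose hyperplanes do not cross, so $\hh\cup\kk=X$. By induction there are $u,v\in Z\cap A^{(|\tau|-1)}$ with $u\in\bigcap(\tau\setminus\{\hh\})$ and $v\in\bigcap(\tau\setminus\{\kk\})$. Join $u$ to $v$ by a geodesic in $A^{(|\tau|)}$. It lies in $Z$ and in every member of $\tau\setminus\{\hh,\kk\}$. Let $w$ be its last vertex in $\kk$. If $w=v$, then $w\in\hh$. If not, the next vertex lies in $\kk^*\subset\hh$, and the edge leading to it is dual to the hyperplane of $\kk$, so again $w\in\hh$. This completes the induction.

We obtain $z\in Z\cap B_R(A)\cap\bigcap\mathcal S$. A bounding half-space outside $\mathcal S$ contains $Z$. So $z$ lies in every bounding half-space, and $z\in C$.
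\end{proof}

The point of the next lemma is that $R$ does not depend on $r$.

\begin{lem}\label{local}
For each $r$ there is an integer $D(r)\ge0$ with the following property. If a convex set $C$ meets $A$, and $a\in A$ satisfies $\rho(a,C)\le r$, then some $a'\in A$ satisfies $\rho(a,a')\le D(r)$ and $\rho(a',C)\le R$.
\end{lem}

\begin{proof}
Suppose not. Since $A$ is cofinite, there are a single vertex $a\in A$ and convex sets $C_1,C_2,\dots$ such that $C_i$ meets both $A$ and $B_r(a)$, while $B_R(C_i)$ misses $A\cap B_i(a)$. Pass to a subsequence along which each vertex is eventually in $C_i$ or eventually outside it. Let $C$ be the set of vertices of the first kind. It is convex, and it is nonempty because $B_r(a)$ is finite. By construction it misses $B_R(A)$.

Let $\hh$ be a half-space containing $C$. Fix $c\in C$ and let $z$ be its gate in $\hh^*$. For large $i$ we have $c\in C_i$ and $z\notin C_i$, so $C_i\subset\hh$ by convexity. Therefore any finite intersection of half-spaces containing $C$ contains some $C_i$, and so meets $A$. This contradicts Lemma~\ref{helly}.
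\end{proof}

\begin{proof}[Proof of Proposition~\ref{core}]
Put
\[ r=(\nu+1)R+1,\qquad T=D(r),\qquad t_j=T+jR. \]
For a finite set $\sigma$ of half-spaces, let $\rho(x,\sigma)=\max_{\hh\in\sigma}\rho(x,\hh)$, with value $0$ if $\sigma$ is empty. As a function of $x$ this is $1$-Lipschitz for $\rho$ and has convex sublevel sets. Call $\sigma$ \emph{forbidden} if
\[ |\sigma|\le\nu\qquad\text{and}\qquad \rho(a,\sigma)>t_{|\sigma|}\ \text{ for all }a\in A. \]
Let $K$ be the set of vertices that lie in $\bigcap\sigma$ for no forbidden $\sigma$. It is $H$-invariant and contains $A$.

We first show that $K\subset B_{t_{\nu+1}}(A)$, so that $K$ is cofinite. If $\rho(x,A)>t_{\nu+1}$, then the convex set $B_{t_\nu}(x)$ misses $B_R(A)$. By Lemma~\ref{helly} it lies in half-spaces $\hh_1,\dots,\hh_j$, with $j\le\nu$, whose intersection misses $A$. Since $x$ is outside the convex set $B_{t_\nu}(\hh_i^*)$, some half-space $\kk_i$ contains $x$ and is disjoint from that set. Each $a\in A$ lies in some $\hh_i^*$, and then $\rho(a,\kk_i)>t_\nu$. So $\{\kk_1,\dots,\kk_j\}$ is forbidden and $x\notin K$.

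\begin{claim}\label{key}
If $a\in A$, $y\in K$, $z\in[a,y]$ and $\rho(a,z)\le t_{\nu+1}+1$, then $z\in K$.
\end{claim}

Suppose not, and choose a forbidden $\sigma$ of least size $j\ge1$ with $z\in\bigcap\sigma$. Some $\kk\in\sigma$ misses $y$. Since $z\in[a,y]\cap\kk$, we must have $a\in\kk$. The set $\sigma'=\sigma\setminus\{\kk\}$ is not forbidden, so the convex set
\[ C=\{x:\rho(x,\sigma')\le t_{j-1}\} \]
meets $A$. It contains $B_T(z)$, and $\rho(a,z)\le T+r$, so $\rho(a,C)\le r$. Lemma~\ref{local} gives $a'\in A$ with $\rho(a,a')\le T$ and $\rho(a',C)\le R$. Then $\rho(a',\kk)\le T$ and $\rho(a',\sigma')\le t_{j-1}+R=t_j$. Thus $\rho(a',\sigma)\le t_j$, although $\sigma$ is forbidden. This proves the claim.

Now let $x\in K$ and choose $a\in A$ with $\rho(a,x)\le t_{\nu+1}$. Every vertex $z$ of a cube containing $x$ satisfies the distance bound of the claim.

Let $y\in K$ be distinct from $x$, and put $w=m(a,x,y)$. If $w\ne x$, take a neighbor $z$ of $x$ in $[x,w]=[a,x]\cap[x,y]$. If $w=x$, take a neighbor $z$ of $x$ in $[x,y]\subset[a,y]$. The claim, applied to $[a,x]$ or to $[a,y]$ respectively, gives $z\in K$. In both cases $z$ is closer to $y$ than $x$ is. By induction on distance, $K$ is isometric.

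Finally, let $Q$ be a cube containing $x$ and let $c$ be the gate of $a$ in $Q$. For $y\in K\cap Q$, the claim gives $[c,y]\subset[a,y]\cap Q\subset K$. So $K$ is starlike.
\end{proof}

\paragraph{Contractibility}
Write $X[K]$ for the union of the cubes all of whose vertices lie in $K$. The next lemma is in the spirit of the theory of ample sets and $\ell_1$-geodesic subcomplexes of a cube \cite{BCDK}. We give a direct proof.

\begin{lem}\label{contractible}
If $K$ is nonempty, isometric and starlike, then $X[K]$ is contractible.
\end{lem}

\begin{proof}
Let $K^\sharp$ be the union of the closed cubes of the cubical subdivision of $X$ that contain a vertex of $K$. We first show that $K^\sharp$ is contractible for every nonempty isometric set $K$, in every CAT(0) cube complex of the kind we consider.

The intersection of an isometric set with a convex set is isometric. Exhausting $K$ by its intersections with $\rho$-balls, we may assume that $K$ is finite, and we induct on $|K|$. If $|K|=1$, then $K^\sharp$ is a cone. Otherwise $K$ contains the endpoints of an edge. Let $W$ be the dual hyperplane, with half-spaces $\hh_1,\hh_2$, and put $U_i=(K\cap\hh_i)^\sharp$. Then $K^\sharp=U_1\cup U_2$ and $U_1\cap U_2\subset W$.

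Let $\pi\colon N(W)\to W$ be the projection. It sends isometric sets to isometric sets. Forming $\sharp$ inside $W$, we have
\[ U_i\cap W=\pi(K\cap\hh_i\cap N(W))^\sharp,\qquad K^\sharp\cap W=\pi(K\cap N(W))^\sharp. \]
The sets $K\cap\hh_i$ and the projections above are nonempty and isometric, and have fewer than $|K|$ vertices. So $U_i$, $U_i\cap W$ and $K^\sharp\cap W$ are contractible. Hence each $U_i$ deformation retracts to $U_i\cap W$, and $K^\sharp$ deformation retracts to the contractible complex $K^\sharp\cap W$.

Now suppose $K$ is also starlike, and let $Q$ be a closed cube of $X$. If $Q$ misses $K$, it misses both $X[K]$ and $K^\sharp$. Otherwise $K^\sharp\cap Q$ is $(K\cap Q)^\sharp$ formed inside $Q$, so it is contractible. Also $X[K]\cap Q$ is a union of faces with a common vertex, so it is contractible. A nonempty intersection of cubes is a cube. By the gluing theorem for homotopy equivalences \cite[Section~4.G]{Hatcher}, the inclusion $X[K]\to K^\sharp$ is a homotopy equivalence.
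\end{proof}

\section{Equivalences}

\begin{proof}[Proof of Theorem~\ref{geometric}]
Proposition~\ref{core} and Lemma~\ref{contractible} show that (a) implies (c). Clearly (c) implies (b).

For (b)$\Rightarrow$(a) we adapt Short's argument for intersections of quasiconvex subgroups \cite{Short}. Suppose any two vertices of $Hx$ are joined by a geodesic in $B_r(Hx)$. Given a frame $\varphi=(W_1,\dots,W_k)$, choose $t$ so that the convex set $C=\bigcap_iB_t(N(W_i))$ contains $x$. By local finiteness, there are finitely many $H$-orbits of tuples $(y,V_1,\dots,V_k)$ with $y\in B_r(Hx)$ and $\rho(y,N(V_i))\le t$. So $B_r(Hx)\cap C$ is a finite union of $H_\varphi$-orbits. Since $C$ is convex, $H_\varphi x$ lies in one component of this set. Thus $H_\varphi$ acts properly and cocompactly on a connected graph, and is finitely generated.

The last assertion follows from (c) and properness.
\end{proof}

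\begin{lem}\label{howson}
Let $G$ act properly and cocompactly on $X$. If $H\le G$ is weakly quasiconvex and $L\le G$ is convex cocompact, then $H\cap L$ is weakly quasiconvex, and in particular finitely generated.
\end{lem}

\begin{proof}
Let $L$ act cocompactly on a nonempty convex set $C$. By Theorem~\ref{geometric} and Proposition~\ref{core}, there is an $H$-cofinite isometric set $K$ meeting $C$. Then $K\cap C$ is isometric and is a finite union of sets $Hy\cap Ly$. If $z=hy=ly$ with $h\in H$ and $l\in L$, then $l^{-1}h$ lies in the finite group $\Stab_G(y)$, and its value determines the $(H\cap L)$-orbit of $z$. So $K\cap C$ is cofinite for $H\cap L$.
\end{proof}

This gives the equivalences in Theorem~\ref{mainthm}. Conditions (1) and (3) are (a) and (b). Under (1), apply Proposition~\ref{core} to the orbit of the basepoint of $X=\tilde Y$. Then $X[K]/H$ is a core by Lemma~\ref{contractible}. Clearly (4) implies (3), and (3) implies (2) by Lemma~\ref{howson}. Finally, the stabilizer in $G$ of a frame $(W_1,\dots,W_k)$ acts cocompactly on the nonempty convex set $\bigcap_iN(W_i)$, so (2) implies (1).

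\section{Recognizing a Core}\label{s:algorithm}

The algorithm of \cite{BKL} can tell when to stop because local isometries are recognized in vertex links. Isometric embeddings of $1$-skeleta cannot be recognized locally, as noted in \cite{BL,GGT}: the boundary of a large square in $\Z^2$ is locally a geodesic. We show that it is enough to look along intersections of hyperplanes.

In this section $G$ acts properly and cocompactly on $X$, and may have torsion. The word problem in $G$ is solvable. So from a finite description of the action (orbit representatives of vertices, their stabilizers, and the cubes containing them) we can construct any ball of $X$ and evaluate the action. When $G=\pi_1(Y,q)$, this can be done uniformly in $Y$, for instance using the reduced words computed in \cite{BKL}.

\begin{thm}\label{algorithm}
There is an algorithm which takes a finite set $S\subset G$ and a finite set $P_0\subset X$, and terminates if and only if $H=\langle S\rangle$ is weakly quasiconvex. It then returns a finite set $P\supset P_0$ such that $K=HP$ is isometric and starlike, together with solutions of the membership problems for $H$ and $K$. If $G=\pi_1(Y,q)$, then $Y$ may be part of the input.
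\end{thm}

\paragraph{Candidates}
Fix a vertex $o$. A \emph{candidate} consists of a finite connected set $P$ containing $P_0$, $o$ and $So$, and a finite set $E\supset S$ of elements of $H$, given as words in $S$. It determines a graph $\Lambda$ with vertex set $H\times P$ and two kinds of edges:
\begin{itemize}
\item a \emph{step} joins $(h,x)$ to $(h,y)$ whenever $x,y\in P$ are adjacent in $X$;
\item a \emph{jump} joins $(h,sx)$ to $(hs,x)$, one for each triple $(h,s,x)$ with $s\in E$ and $x,sx\in P$.
\end{itemize}
The graph $\Lambda$ is connected, and $H$ acts on it freely, without inversions and with finite quotient. The map $f(h,x)=hx$ sends steps to edges and collapses jumps. It is finite-to-one on vertices, by properness. Jumps play the role of folds: they record the identifications found so far.

A path in $\Lambda$ is \emph{straight} if its image, with jumps ignored, is a geodesic. The candidate is \emph{taut} if any two vertices of $\Lambda$ are joined by a straight path. In that case $HP$ is isometric.

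\paragraph{Doors}
For a frame $\varphi=(W_1,\dots,W_k)$ put $N(\varphi)=\bigcap_iN(W_i)$, which is $X$ when $k=0$. A \emph{$\varphi$-path} is a path in $\Lambda$ whose image lies in $N(\varphi)$ and crosses no $W_i$. Let $\Lambda_k$ be the graph whose vertices are the pairs $(u,\varphi)$, where $u$ is a vertex of $\Lambda$ and $\varphi$ is a frame of length $k$ with $f(u)\in N(\varphi)$. It has one edge from $(u,\varphi)$ to $(v,\varphi)$ for each edge of $\Lambda$ from $u$ to $v$ that is a $\varphi$-path.

For $k\ge1$, call $(u,\varphi)$ a \emph{door} if some step from $u$ maps to an edge dual to $W_k$. This step is unique. If $u^*$ is its other end, then $(u^*,\varphi)$ is again a door, the \emph{opposite} door.

\begin{lem}\label{criterion}
A candidate is taut if and only if the following holds for $1\le k\le n$.
\begin{itemize}
\item[$(*)$] If two doors lie in one component of $\Lambda_k$, then so do their opposites.
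\end{itemize}
\end{lem}

\begin{proof}
Suppose the candidate is taut, and let $(u,\varphi)$ and $(v,\varphi)$ be doors in one component. The vertices $f(u^*)$ and $f(v^*)$ lie in the convex set $N(\varphi)$, and no member of $\varphi$ separates them. So a straight path from $u^*$ to $v^*$ is a $\varphi$-path.

Conversely, assume $(*)$. We show by downward induction on the length of $\varphi$ that the endpoints of any $\varphi$-path are joined by a straight $\varphi$-path. The empty frame then gives tautness.

Take a $\varphi$-path with the fewest steps between given endpoints, and suppose it is not straight. A shortest subpath that is not straight has the form $e\gamma e'$. Here $e$ and $e'$ are steps crossing the same hyperplane $W$, while $\gamma$ is straight and does not cross $W$. The image of $e$ lies in $N(\varphi)$, so $\psi=(\varphi,W)$ is a frame. If $\varphi$ has length $n$, this is already a contradiction. Otherwise, note that $f(\gamma)\subset N(W)$ by convexity. So $\gamma$ is a $\psi$-path between two doors, and their opposites are the ends of $e\gamma e'$. By $(*)$ and induction, these ends are joined by a straight $\psi$-path. It is also a $\varphi$-path, and it has fewer steps than $e\gamma e'$. This contradicts minimality.
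\end{proof}

\begin{lem}\label{semidecide}
There is a procedure which, given a candidate, terminates if and only if it is taut.
\end{lem}

\begin{proof}
The map $\Lambda_k\to\Lambda_k/H$ is a regular covering of a finite graph. The vertices of the quotient are the pairs consisting of a vertex $x\in P$ and an ordered $k$-tuple of edges at $x$ spanning a cube. So we can construct the quotient, find the images of the doors, and lift paths.

In each component of $\Lambda_k/H$ containing a door, choose a base door, a path from it to each other door, and finitely many loops generating the fundamental group at the base door. Choose one lift of each of these paths and loops. Their endpoints form a finite list of pairs of doors in $\Lambda_k$.

Every path between doors in $\Lambda_k/H$ is homotopic to a product of the chosen paths and their inverses. Hence the $H$-translates of the listed pairs generate the equivalence relation ``lie in one component'' on doors. The relation ``have opposites in one component'' is also an $H$-invariant equivalence relation. So $(*)$ holds if and only if it holds for the listed pairs. For each $k$ and each listed pair, search for a path in $\Lambda_k$ between the opposites. By Lemma~\ref{criterion}, all these searches succeed exactly when the candidate is taut.
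\end{proof}

\begin{proof}[Proof of Theorem~\ref{algorithm}]
Suppose a candidate is known to be taut. Given $x\in X$, explore the part of $\Lambda$ that can be reached from $(1,o)$ through vertices mapping to $[o,x]$. This part is finite. By tautness it contains every vertex of $f^{-1}(x)$, so we can decide whether $x\in K=HP$. Taking $x=go$, we have $g\in H$ if and only if the vertex $(g,o)$ is found. We can also decide whether $K$ is starlike, by inspecting the finitely many cubes that meet $P$.

The algorithm runs the procedure of Lemma~\ref{semidecide} on all candidates in parallel. It stops when it finds a taut candidate for which $HP$ is starlike. If it stops, then $HP$ is isometric, so $H$ is weakly quasiconvex.

Conversely, let $H$ be weakly quasiconvex. By Theorem~\ref{geometric} and Proposition~\ref{core}, there is a cofinite, isometric, starlike set $K$ containing $P_0$ and $o$. Choose a finite connected $P\subset K$ containing $P_0$, $o$, $So$ and a translate of each edge of $K$. Then $HP=K$. Let $E=\{h\in H:P\cap hP\ne\emptyset\}$. This set is finite and contains $S$. Each edge of $K$ is the image of a step, and any two vertices of $\Lambda$ with the same image are joined by a jump. Since $K$ is isometric, this candidate is taut, and the algorithm stops.
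\end{proof}

To finish the proof of Theorem~\ref{mainthm}, let $\tilde\iota\colon\tilde\Gamma\to X=\tilde Y$ be the based lift of $\iota$. Take a finite subtree of $\tilde\Gamma$ that contains the basepoint and maps onto $\Gamma$, and let $P_0$ be the image of its vertex set. The set $K$ returned by Theorem~\ref{algorithm} satisfies $\tilde\iota(\tilde\Gamma)\subset X[K]$. By Lemma~\ref{contractible}, $K_H=X[K]/H$ is a core through which $\iota$ factors. We construct it by listing the cubes of $X[K]$ that meet $P$ and using the membership test to identify those in the same $H$-orbit. \qed

\begin{remark}
The universal cover of the completion $X_H$ is the convex hull of $\tilde\iota(\tilde\Gamma)$ \cite[Theorem~1.2]{BKL}. Intersecting $K$ with a convex set keeps it isometric and starlike. So when $H$ is weakly quasiconvex, $X_H$ deformation retracts onto a core, even if $X_H$ is infinite. Unlike completions, cores are not unique.
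\end{remark}

\section{Consequences}

Throughout this section $Y$ is a compact, connected, non-positively curved cube complex and $G=\pi_1(Y,q)$.

\begin{cor}\label{examples}
A subgroup $H\le G$ has a core, which can be computed from any finite generating set, in each of the following cases.
\begin{enumerate}
\item $H$ is median-cocompact.
\item $H$ is quasiconvex for the Niblo--Reeves automatic structure.
\item An orbit of $H$ is quasiconvex in the CAT(0) metric on $\tilde Y$.
\end{enumerate}
In particular, each such subgroup has a finite classifying space.
\end{cor}

\begin{proof}
Connected median-closed sets are isometric, as we saw in the proof of Proposition~\ref{straighten}. The normal cube paths of \cite{NR} can be refined to combinatorial geodesics. So $H$ is weakly quasiconvex in the first two cases.

In the third case we repeat the proof of (b)$\Rightarrow$(a) in Theorem~\ref{geometric}. The subcomplex spanned by the convex set $C$ is CAT(0)-convex. So a CAT(0) geodesic between vertices of $H_\varphi x$ lies in this subcomplex and stays uniformly close to $Hx$. The cubes of the subcomplex that it meets then supply an edge path in $B_r(Hx)\cap C$, for a uniform $r$. That is all the proof used, so $H$ and all the groups $H_\varphi$ are finitely generated.
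\end{proof}

By the flat torus theorem, the third case includes all abelian subgroups. If $\tilde Y$ has isolated flats, then every undistorted subgroup is CAT(0)-quasiconvex \cite{HK}, so the algorithm terminates exactly for the undistorted subgroups.

\begin{thm}\label{finalthm}
Fix $G=\pi_1(Y,q)$ as above. There is an algorithm which, given generators of a weakly quasiconvex subgroup $H$, computes a finite presentation of $H$ and decides:
\begin{enumerate}
\item whether a given $g\in G$ belongs to $H$;
\item whether some positive power of a given $g\in G$ belongs to $H$;
\item whether $H$ is normal;
\item whether $[G:H]$ is finite, and its value if so.
\end{enumerate}
\end{thm}

\begin{proof}
Compute a core $K_H$. Its $2$-skeleton gives a presentation. Theorem~\ref{algorithm} gives (1). For (3), apply (1) to the conjugates of the generators of $H$ by the generators of $G$ and their inverses.

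For (2) we use the cubical flat torus theorem of Wise and Woodhouse \cite{WW}: a virtually abelian subgroup of $G$ is convex cocompact if none of its finite-index subgroups lies in a virtually abelian subgroup of higher rank. This applies to an abelian subgroup of largest rank among those containing a positive power of $g$. Run the algorithm of \cite[Theorem~1.1]{BKL} in parallel on all finite commuting subsets of $G$ that contain a positive power of $g$. We eventually obtain an abelian group $L$ containing some $g^l$, with a compact completion $X_L$.

Each element of $H\cap L$ is represented by a geodesic in $\tilde K_H$, and this geodesic lies in $\tilde X_L$ by convexity. So $H\cap L$ is the image of the fundamental group of the base component of the fiber product $K_H^{(1)}\times_{Y^{(1)}}X_L^{(1)}$. This is a finite graph, so we obtain generators of $H\cap L$. It remains to decide whether $g^l$ has finite order in the finitely presented abelian group $L/(H\cap L)$, which is linear algebra.

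For (4), recall that $H_c^*(\tilde Y;\Z)\cong H^*(G;\Z G)$ is nonzero \cite[VIII.6.7, VIII.7.5]{Brown}. Fix a cocycle $c$ representing a nonzero class and supported on cubes $Q_1,\dots,Q_d$, and pick vertices $v_i\in Q_i$. The number $d$ depends only on $Y$. Suppose $H$ has finite index. Then $K_H\to\tilde Y/H$ is a homotopy equivalence of compact complexes, so $\tilde K_H\to\tilde Y$ is a proper homotopy equivalence. Every translate $gc$ therefore restricts nontrivially to $\tilde K_H$, and so $gv_i\in\tilde K_H$ for some $i$. Since the action is free, the pair $(i,Hgv_i)$ determines the coset $Hg$. Hence $[G:H]\le d\,|K_H^{(0)}|$. Using (1), enumerate cosets until the list is closed under the generators of $G$ or exceeds this bound.
\end{proof}

We end with three limits on further improvement.

\begin{remark}
No value of $k$ can be dropped from condition (1) of Theorem~\ref{mainthm}. Let $Y$ be a product of $n\ge2$ roses with two petals, and let $H$ be the kernel of the map $F_2^n\to\Z$ sending each standard generator to $1$. The stabilizer in $H$ of a frame of length $k$ is the corresponding kernel in $F_2^{n-k}$. It is finitely generated except when $k=n-1$. But $H$ is not of type $F_n$ \cite{Bieri}, so it has no core.
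\end{remark}

\begin{remark}
The running time on terminating inputs has no computable bound. Let $Q=F/N$ be given by a finite presentation with $N\ne1$. Mihailova's subgroup $H=\{(u,v)\in F\times F:uN=vN\}$ has an explicit finite generating set \cite[IV.4]{LS}. Its hyperplane stabilizers are copies of $N$, and its stabilizers of crossing pairs are trivial. So $H$ has a core if and only if $N$ is finitely generated, that is, if and only if $Q$ is finite. This is undecidable, by the Adian--Rabin theorem.
\end{remark}

\begin{remark}
Theorem~\ref{mainthm} does not extend to all undistorted subgroups. The graph of an epimorphism $F_2\to\Z$ is an undistorted free subgroup of $F_2\times\Z$. It meets the hyperplane stabilizer $F_2\times\{0\}$ in a group that is not finitely generated, so it has no core. We do not know whether, in every $G$, some other method solves the membership problem uniformly for undistorted subgroups.
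\end{remark}

\end{document}
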